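\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Complete integrability of the nonlocal nonlinear Schr\"odinger equation without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct analytic canonical coordinates for the AKNS hierarchy near every potential in $L^1\cap L^2$. The Lax operator may have spectral singularities of any order, multiple eigenvalues, infinitely many eigenvalues, and different numbers of eigenvalues in the two half-planes. The coordinates are two functions $z^\pm(\lambda)$ and finitely many pairs $(p_j,\theta_j)$. The actions $z^+z^-$ and $p_j$ carry exactly the same information as the transmission coefficients, and all flows of the hierarchy become linear. The construction respects the nonlocal and the local reduction. It therefore gives the complete integrability of the nonlocal nonlinear Schr\"odinger (NLS) equation, and of the focusing NLS equation, at every point of the phase space. We also determine where the integrals of motion become dependent, and show that no single chart of this kind covers the phase space.
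\end{abstract}

\tableofcontents

\section{Introduction}

Waves in a medium with a $PT$-symmetric self-induced potential are modelled by the nonlocal NLS equation of Ablowitz and Musslimani \cite{AM1,AM2},
\begin{equation}\label{nnls}
iu_t+\tfrac12u_{xx}+\epsilon\,u^2(x,t)\,u^*(-x,t)=0,\qquad \epsilon=\pm1 .
\end{equation}
It belongs to the family of equations attached to the AKNS system \cite{ZS,AKNS}
\begin{equation}\label{L}
L\psi\equiv i\psi_x+(q-\lambda\sigma_3)\psi=0,\qquad q=\begin{pmatrix}0&q_+\\ q_-&0\end{pmatrix}.
\end{equation}
The generic nonlinear evolution equation (NLEE) with polynomial dispersion law $f(\lambda)$ is the condition that $L$ commute with $i\partial_t+V$. Here $V$ is polynomial in $\lambda$, $q$ and the $x$-derivatives of $q$, and $V=f(\lambda)\sigma_3$ for $q=0$. The word `generic' means only that $q_+$ and $q_-$ are independent. For $f=-\lambda^2$ one gets $\pm i\partial_tq_\pm+\frac12\partial_x^2q_\pm+q_\pm^2q_\mp=0$. We consider two reductions:
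\begin{description}
\item[nonlocal:] $q_-(x)=\epsilon q_+^*(-x)$, which gives \eqref{nnls};
\item[local:] $q_-(x)=\epsilon q_+^*(x)$, which gives the usual NLS equation.
\end{description}

Action-angle variables for the local reduction go back to Zakharov and Manakov \cite{ZM,FT}. The approach through the `squared solutions' is due to Kaup \cite{Kaup} and to Gerdjikov and Khristov, see \cite{GVY}. Beals and Sattinger \cite{BS} treated $n\times n$ systems. Gerdjikov and Saxena \cite{GS} obtained the action-angle variables of \eqref{nnls}. They take $q$ in the Schwartz class and impose a condition, called C2, on the diagonal elements $a^\pm(\lambda)$ of the scattering matrix: the zeros are simple, non-real and finite in number, and their numbers $N_\pm$ in the two half-planes are equal. For \eqref{nnls} this condition fails on open sets, see Example~\ref{ex}. Moreover $N_+-N_-$ can change only through a real zero of $a^\pm$, that is, a spectral singularity. There the actions $\ln(a^+a^-)$ are infinite.

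Several results without genericity assumptions are known. Zhou \cite{Z1,Z2} solved the inverse scattering problem with arbitrary spectral singularities, using data on an augmented contour. Koch and Tataru \cite{KT} resolved the collisions of eigenvalues for the focusing NLS equation and proved that the $N$-solitons form a smooth symplectic manifold. On the circle, the defocusing equation has global Birkhoff coordinates \cite{GKP}. For the focusing equation on the circle, Kappeler and Topalov proved an Arnold--Liouville theorem \cite{KaT1}, and found potentials near which gauge invariant Birkhoff coordinates do not exist \cite{KaT2}. Later work on \eqref{nnls} concerns blow-up \cite{Gen}, global solutions \cite{ZF,RS,Tak} and the Lagrangian formalism \cite{PGG}. We know of no construction of canonical coordinates on the line near a spectral singularity, for either reduction.

Here we remove all spectral assumptions, and we replace the Schwartz class by $L^1\cap L^2$. Two devices make this possible. The norming constants are replaced by analytic functions $\kappa^\pm$, defined modulo $a^\pm$, so that individual eigenvalues never have to be followed. The actions are built from $\ln(a^\pm+c^\pm)$, where $c^\pm$ are fixed functions of compact support.

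Section 2 sets up the direct problem. Section 3 proves a completeness property of the `squared solutions' and introduces $\kappa^\pm$. Section 4 expresses the symplectic form through the scattering data at an arbitrary potential. The main results are Theorems~\ref{main} and~\ref{flow} of Section 5, for the generic NLEE, and Theorem~\ref{real} of Section 6, for the reductions. Section 7 contains the conclusions.

\section{Preliminaries}

\subsection{Function algebras}

Let $\A$ be the space of functions $\int h(y)e^{2i\lambda y}dy$ with $h\in L^1\cap L^2$, normed by $\|h\|_1+\|h\|_2$. It splits as $\A_+\oplus\A_-$ according to the sign of $y$, with bounded projections $P_\pm$. Elements of $\A_\pm$ are analytic in $\C_\pm$. The pairing $\int h_1h_2\,d\lambda$ is nondegenerate on $\A$, and each of $\A_\pm$ is its own annihilator. Put $\W=\C\oplus\A$ and $\W_\pm=\C\oplus\A_\pm$. Integrals without limits are over $\R$, and $\Log$ is the principal logarithm. We use three classical facts.

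\begin{description}
\item[W1] $\W$ and $\W_\pm$ are Banach algebras with maximal ideal spaces $\R\cup\{\infty\}$ and $\overline{\C}_\pm\cup\{\infty\}$. Thus finitely many elements with no common zero generate the unit ideal. An element of $1+\A$ with no zeros and with winding number $0$ has a logarithm in $\A$.
\item[W2] (Wiener--L\'evy localization.) Let $U$ be open in a Banach space. Suppose that, near each point of $(\R\cup\{\infty\})\times U$, a function $F(\lambda,q)$ is a holomorphic function of the values at $\lambda$ of finitely many holomorphic maps $U\to\W$. Then $F$ is a holomorphic map $U\to\W$. This follows from Taylor's series and a partition of unity, because $h-h(\lambda_0)$ agrees near $\lambda_0$ with elements of arbitrarily small norm.
\item[W3] (Arens--Calder\'on, see \cite[Ch.~III, \S6]{Gam}.) Let $\beta$ belong to a commutative unital Banach algebra, and let its Gelfand transform be $e^h$ with $h$ continuous. Then $\beta=e^k$ for an element $k$ with Gelfand transform $h$.
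\end{description}

\subsection{The direct scattering problem}

The phase space $\M$ consists of the potentials with $q_\pm\in L^1\cap L^2$. Its symplectic form is
\begin{equation}
\Omega=i\int\delta q_+\wedge\delta q_-\,dx .
\end{equation}
We write $\hat X=X^{-1}$, and $\sigma_+$, $\sigma_-$ for the upper and lower off-diagonal matrix units. The Jost solutions $\phi=(\phi^+,\phi^-)$ and $\psi=(\psi^-,\psi^+)$ behave like $e^{-i\lambda\sigma_3x}$ as $x\to-\infty$ and $x\to+\infty$ respectively. Unless the dependence on $x$ is indicated, \emph{they are evaluated at $x=0$}.

The $k$-th term of the Volterra series for $\psi^\pm$ is an integral over $0<x_1<\dots<x_k$ with the factor $\exp(\pm2i\lambda(x_k-x_{k-1}+\cdots))$. By Minkowski's inequality it lies in $\A_\pm^2$ and has norm at most $\|q\|^k/(k-1)!$. The same holds for $\phi^\pm$. So $q\mapsto\phi^\pm,\psi^\pm\in\W_\pm^2$ are entire maps, and $\phi=\psi=\one$ at $\lambda=\infty$. No column vanishes in its closed half-plane. Translating $q$, we see that $e^{\mp i\lambda x}\psi^\pm(x,\cdot)\in\W_\pm^2$ is continuous in $x$ and tends to a constant unit vector as $x\to+\infty$.

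The scattering matrix is defined by
\begin{equation}\label{T}
\phi=\psi T,\qquad T=\begin{pmatrix}a^+&-b^-\\ b^+&a^-\end{pmatrix},\qquad J:=b^+b^-=1-a^+a^- .
\end{equation}
Here $b^\pm\in\A$, $a^+=\det(\phi^+,\psi^+)$ and $a^-=\det(\psi^-,\phi^-)$. The pair
\[
\ba=(a^+,a^-)\in\mathcal Y:=(1+\A_+)\times(1+\A_-)
\]
is an entire function of $q$. The zero set $Z^\pm$ of $a^\pm$ in $\overline\C_\pm$ is compact. Its non-real points are isolated, and $Z^\pm\cap\R$ has measure zero.

Put $h^\#(\lambda)=(h(-\lambda^*))^*$. This involution preserves each of $\A_\pm$.

\begin{example}\label{ex}
Let $S\in1+\A_+$ satisfy $S^\#=S$ and $|S|\le1$. Define $u$, supported in $x>0$, by $-i\int ue^{2i\lambda x}dx=1-S$. Take $q_+=u$ and $q_-(x)=u^*(-x)$. Then $\psi=\one+(1-S)\sigma_+$ and $\phi=\one+(1-S)\sigma_-$, so that
\[
a^+=S(2-S),\qquad a^-=1 .
\]
The choice $S=((\lambda-i)/(\lambda+i))^k$ gives an eigenvalue of multiplicity $k$. All nearby potentials, including the Schwartz ones, have $N_+=k$ and $N_-=0$. The choice $S=(\lambda/(\lambda+i))^k$ gives a spectral singularity of order $k$. The choice
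\[
S=\frac{\lambda^2}{(\lambda+i)^2}\prod_{j\ge1}\frac{\lambda-i2^{-j}}{\lambda+i2^{-j}}
\]
gives infinitely many eigenvalues. In this case $S-1\in\A_+$, because $S-1$ is in the Hardy space and has a square integrable derivative.
\end{example}

\section{The `squared solutions' and the norming functions}

Throughout, $\delta$ denotes a variation caused by a variation of $q$. A dot marks a prescribed tangent vector, not yet known to arise in this way.

\subsection{Completeness on the half-lines}

\begin{lemma}\label{half}
Let $q\in\M$, and let $\dot\phi^\pm,\dot\psi^\pm\in\A_\pm^2$ satisfy $\tr(\hat\phi\dot\phi)=\tr(\hat\psi\dot\psi)=0$. Then there is $\delta q\in\M$ with $\delta\phi=\dot\phi$ and $\delta\psi=\dot\psi$.
\end{lemma}

\begin{proof}
The matrix $\psi$ depends only on $q|_{x>0}$, and $\phi$ only on $q|_{x<0}$. The substitution $y(x)\mapsto\sigma_1y(-x)$ in \eqref{L} exchanges the two problems, so it suffices to treat $\psi$. Differentiating $\det(\psi^\pm,\delta\psi^\pm)$ in $x$ gives the Wronskian relations
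\[
\det(\psi^\pm,\delta\psi^\pm)=i\int_0^\infty\big(\delta q_+\,\psi_2^\pm(x)^2-\delta q_-\,\psi_1^\pm(x)^2\big)dx
=\pm i\int_0^\infty v_\pm(s)e^{\pm2i\lambda s}ds .
\]
Regard $\delta q$ as the column $(\delta q_+,\delta q_-)^T$. By Section 2.2,
\[
v(s)=\delta q(s)+\int_0^s\Gamma(x,s-x)\,\delta q(x)\,dx,
\]
where $x\mapsto\Gamma(x,\cdot)\in L^1\cap L^2$ is continuous and tends to $0$ as $x\to\infty$.

Choose $R$ so that $\|\Gamma(x,\cdot)\|_1\le\frac12$ for $x\ge R$. By compactness, for large $A$ we have $\int_0^\infty|\Gamma(x,y)|e^{-A\min(y,1)}dy\le\frac12$ for all $x\le R$. The integral operator then has norm at most $\frac12$ in $L^1$ with the weight $e^{-A\min(s,R+1)}$. It also maps $L^1$ into $L^2$. Hence $\delta q\mapsto v$ is a bijection of $L^1\cap L^2$ on the half-line.

We may therefore choose $\delta q$ so that $\det(\psi^\pm,\delta\psi^\pm-\dot\psi^\pm)=0$. By W1 there are rows $\alpha^\pm\in\W_\pm^2$ with $\alpha^\pm\psi^\pm=1$. It follows that $\delta\psi^\pm-\dot\psi^\pm=h^\pm\psi^\pm$ with $h^\pm\in\A_\pm$. The trace condition gives $h^++h^-=0$, and so $h^\pm=0$.
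\end{proof}

\subsection{The norming functions}

Let $U\subset\M$ be open. Holomorphic maps $\kappa^\pm:U\to\A_\pm$ will be called \emph{norming functions} if
\begin{equation}\label{norm}
\phi^\pm=a^\pm w^\pm\pm e^{\pm\kappa^\pm}\psi^\pm
\end{equation}
for some holomorphic $w^\pm:U\to\W_\pm^2$. At an eigenvalue $\lambda_k^\pm$ one has $\phi^\pm=\pm b_k^\pm\psi^\pm$. So $\kappa^\pm(\lambda_k^\pm)=\pm\ln b_k^\pm$ is the angle variable of \cite{GS}. Near $q=0$ the functions $a^\pm$ are invertible in $\W_\pm$, and we can take $\kappa^\pm=0$.

\begin{lemma}\label{exist}
Let $q_0\in\M$, and let $h^\pm$ be continuous functions on $Z^\pm\cap\R$ with $e^{\pm h^\pm}=b^\pm$. Then norming functions exist near $q_0$, and they can be chosen so that $\kappa^\pm(q_0)=h^\pm$ on $Z^\pm\cap\R$.
\end{lemma}

\begin{proof}
We treat the upper sign; the lower one is the same. If $Z^+$ is empty, take $\kappa^+=0$. Otherwise fix a row $\alpha\in\W_+^2$ with $\alpha\psi^+(q_0)=1$, and for $q$ near $q_0$ put $\beta=\alpha\phi^+/\alpha\psi^+\in\W_+$. Then
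\[
\phi^+-\beta\psi^+=a^+\,(\alpha_2,-\alpha_1)^T/\alpha\psi^+ .
\]
So $\beta$ has no zeros on $Z^+$, and $\beta=b^+$ on $Z^+\cap\R$. Extend $h^+$ continuously to $Z^+$. At each non-real point replace the value by the nearest value of $\ln\beta(q_0)$. The result is a continuous logarithm of $\beta(q_0)$ on $Z^+$.

The quotient of $\W_+$ by the closure of $a^+(q_0)\W_+$ has maximal ideal space $Z^+$. By W3 there are $k_0,d\in\W_+$ such that $k_0=h^+$ on $Z^+$ and $\|e^{-k_0}\beta+a^+d-1\|<\frac12$ at $q_0$. The inequality persists near $q_0$. Put
\[
k=k_0+\Log(e^{-k_0}\beta+a^+d),\qquad \kappa^+=k-k(\infty)a^+ .
\]
Then $\kappa^+\in\A_+$, and $e^{\kappa^+}-\beta$ is $a^+$ times a holomorphic $\W_+$-valued map. This proves \eqref{norm}. At $q_0$ we have $\kappa^+=k_0$ on $Z^+$.
\end{proof}

By \eqref{norm}, the matrices $R^+=(w^+,\psi^+)$ and $R^-=(\psi^-,w^-)$ have determinant $1$. Comparing them with $\psi$, and then using \eqref{T}, we get
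\begin{equation}\label{R}
\psi=R^+(\one-r^+\sigma_-)=R^-(\one+r^-\sigma_+),\qquad
b^\pm=e^{\pm\kappa^\pm}+a^\pm r^\pm,
\end{equation}
with holomorphic $r^\pm:U\to-1+\A$. If $\kappa_1^\pm$ and $\kappa_2^\pm$ are two choices of norming functions, we subtract the two relations \eqref{norm} and take the determinant with $w_1^\pm$. This gives
\begin{equation}\label{two}
\exp(\kappa_1^\pm-\kappa_2^\pm)=1+a^\pm d^\pm,\qquad d^\pm:U\to\A_\pm\ \text{holomorphic}.
\end{equation}

\subsection{Variations of the scattering data}

\begin{lemma}\label{attain}
Fix $q\in U$. Let $\dot a^\pm,\dot\kappa^\pm\in\A_\pm$ and $\dot b^\pm\in\A$ satisfy
\begin{align}
a^-\dot a^++a^+\dot a^-+b^-\dot b^++b^+\dot b^-&=0,\label{c1}\\
\dot b^\pm\mp b^\pm\dot\kappa^\pm-r^\pm\dot a^\pm&\in a^\pm\A .\label{c2}
\end{align}
Then there is $\delta q\in\M$ with $\delta a^\pm=\dot a^\pm$, $\delta b^\pm=\dot b^\pm$ and $\delta\kappa^\pm-\dot\kappa^\pm\in a^\pm\A_\pm$.
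\end{lemma}

\begin{proof}
By \eqref{c2} there are $\dot r^\pm\in\A$ for which the linearization of the formula for $b^\pm$ in \eqref{R} holds. Put
\[
Y^\pm=\pm P_\pm\big(\psi(\dot r^+\sigma_-+\dot r^-\sigma_+)\hat\psi\big),\qquad \dot R^\pm=Y^\pm R^\pm .
\]
The linearizations of the two expressions for $\psi$ in \eqref{R} are $Y^+\psi-\dot r^+\psi\sigma_-$ and $Y^-\psi+\dot r^-\psi\sigma_+$. They are equal, by the choice of $Y^\pm$. Call their common value $\dot\psi$. Its columns are $\dot\psi^\pm=Y^\pm\psi^\pm\in\A_\pm^2$, and $\tr(\hat\psi\dot\psi)=0$.

Define $\dot\phi^\pm\in\A_\pm^2$ by linearizing \eqref{norm}, with $\dot w^\pm=Y^\pm w^\pm$. The relation $\phi=\psi T$ is an algebraic consequence of \eqref{norm} and \eqref{R}. Hence $\dot\phi=\dot\psi T+\psi\dot T$, and \eqref{c1} gives $\tr(\hat\phi\dot\phi)=0$. Lemma~\ref{half} provides $\delta q$ with $\delta\phi=\dot\phi$ and $\delta\psi=\dot\psi$. Then $\delta T=\dot T$. Subtracting the two linearizations of \eqref{norm} leaves
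\[
a^\pm(\delta w^\pm-\dot w^\pm)+e^{\pm\kappa^\pm}(\delta\kappa^\pm-\dot\kappa^\pm)\psi^\pm=0 .
\]
Taking the determinant with $w^\pm$ gives the last assertion.
\end{proof}

\section{The symplectic form at an arbitrary potential}

Define the following 2-forms, depending on $\lambda\in\R$:
\begin{equation}\label{varpi}
\omega=\frac{\delta b^+\wedge\delta b^-}{a^+a^-},\qquad
\varpi=\omega-\frac{\delta a^+\wedge\delta\kappa^+}{a^+}-\frac{\delta a^-\wedge\delta\kappa^-}{a^-} .
\end{equation}

\begin{theorem}\label{form}
For any norming functions on any open set $U\subset\M$, the singularities of $\varpi$ at the real zeros of $a^\pm$ cancel, and
\begin{equation}\label{Om}
\pi i\,\Omega=\int\varpi\,d\lambda .
\end{equation}
\end{theorem}

\begin{proof}
1. From $\delta(a^+a^-)=-b^-\delta b^+-b^+\delta b^-$ we obtain
\begin{equation}\label{om}
\begin{aligned}
\omega&=\delta b^+\wedge\delta b^-+\frac{\delta(a^+a^-)}{a^+a^-}\wedge b^-\delta b^+\\
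&=\delta b^+\wedge\delta b^-+\delta a^+\wedge\delta a^-+\sum_\pm\pm\frac{\delta a^\pm}{a^\pm}\wedge b^\mp\delta b^\pm .
\end{aligned}
\end{equation}
Insert $\delta b^\pm=\pm(b^\pm-a^\pm r^\pm)\delta\kappa^\pm+r^\pm\delta a^\pm+a^\pm\delta r^\pm$ into the last sum. The result is
\[
\varpi=\delta b^+\wedge\delta b^-+\delta a^+\wedge\delta a^-
+\sum_\pm\delta a^\pm\wedge\big(\pm b^\mp\delta r^\pm-(a^\mp+b^\mp r^\pm)\delta\kappa^\pm\big).
\]
Each term is a product of two $\A$-valued 1-forms. So $\int\varpi\,d\lambda$ is a holomorphic 2-form on $U$.

2. For two choices of norming functions, \eqref{two} gives
\[
\frac{\delta a^\pm}{a^\pm}\wedge\delta(\kappa_1^\pm-\kappa_2^\pm)=e^{\kappa_2^\pm-\kappa_1^\pm}\,\delta a^\pm\wedge\delta d^\pm .
\]
The integral of this form vanishes, since all factors are analytic in the same half-plane. Norming functions exist near every potential: apply Lemma~\ref{exist} with a continuous branch of $\pm\ln b^\pm$, which exists near $Z^\pm\cap\R$ because $J=1$ on this set. Thus the forms $\int\varpi\,d\lambda$ define one holomorphic 2-form on all of $\M$. By the identity theorem it suffices to prove \eqref{Om} for small $q$, with $\kappa^\pm=0$. By continuity we may take $q$ and its variations in $C_c^\infty$.

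3. For such $q$ the formula is classical \cite{ZM,FT}. We derive it by a residue argument in the style of Krichever and Phong \cite{KP}. The fundamental analytic solutions are $\chi^\pm(x)=\phi(x)S^\pm$, where
\[
S^+=\begin{pmatrix}1&b^-\\0&a^+\end{pmatrix},\qquad S^-=\begin{pmatrix}a^-&0\\-b^+&1\end{pmatrix}.
\]
The forms $G^\pm(\lambda)=\int\tr(\delta q\wedge\delta\chi^\pm\hat\chi^\pm)\,dx$ are analytic in $\overline\C_\pm$. For large $\lambda$ in these half-planes, $\chi^\pm e^{i\lambda\sigma_3x}=\one+\chi_1^\pm/\lambda+O(\lambda^{-2})$, and the off-diagonal part of $\chi_1^\pm$ is $\frac12\sigma_3q$. Hence $G^\pm=i\Omega/\lambda+O(\lambda^{-2})$. Cauchy's theorem gives $\int(G^+-G^-)\,d\lambda=2\pi\Omega$.

On the other hand $\int\hat\phi(x)\,\delta q\,\phi(x)\,dx=-i\hat T\delta T$, so that
\[
G^+-G^-=-i\tr\big(\hat T\delta T\wedge(\delta S^+\hat S^+-\delta S^-\hat S^-)\big).
\]
Multiplying out, we find
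\begin{align*}
\tr(\hat T\delta T\wedge\delta S^+\hat S^+)&=\delta b^+\wedge\delta b^--\delta a^+\wedge\delta a^--2\frac{\delta a^+}{a^+}\wedge b^+\delta b^-,\\
\tr(\hat T\delta T\wedge\delta S^-\hat S^-)&=\delta a^+\wedge\delta a^--\delta b^+\wedge\delta b^--2\frac{\delta a^-}{a^-}\wedge b^-\delta b^+ .
\end{align*}
Substitute $b^+\delta b^-=-b^-\delta b^+-\delta(a^+a^-)$ in the first line. By \eqref{om} the difference of the two lines is $2\omega$. Therefore $2\pi\Omega=-2i\int\omega\,d\lambda$.
\end{proof}

\section{Action-angle variables of the generic NLEE}

\subsection{The actions}\label{act}

Fix $q_0\in\M$, and write $\ba_0$, $J_0$ for its data. Choose a finite union $E$ of compact intervals such that $|a_0^+a_0^-|<\frac12$ on $E$ and all real zeros of $a_0^\pm$ lie in the interior of $E$. If there are no real zeros, take $E=\emptyset$.

Let $0\le\varrho\le1$ be a smooth cut-off supported in the interior of $E$. We take it equal to $1$ on slightly shorter intervals that still contain the real zeros. Let $s^\pm$ be smooth functions on $E$ that do not vanish and are close to $a_0^\pm$ where $\varrho\ne1$. Put
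\begin{equation}
c^\pm=\varrho\,(s^\pm-a_0^\pm)\in\A,\qquad \tilde a^\pm=a^\pm+c^\pm .
\end{equation}
Then $\tilde a_0^\pm$ has no real zeros. Write its winding number as $\pm n^\pm$. If $E=\emptyset$, then $n^\pm=N_\pm$. Otherwise we let $s^\pm$ make additional turns where $\varrho=1$, so that $n^\pm\ge0$. Set $n=n^++n^-$. The functions $c^\pm$ are now kept fixed as $\ba$ varies.

For $|w|<1$ let $\mu(w)=\frac12\ln(-w^{-1}\Log(1-w))$, with $\mu(0)=0$. Take a smooth real function $\varrho_0$ equal to $1$ where $|J_0|\le\frac14$ and supported where $|J_0|<\frac12$. Put $m_0=\exp(\varrho_0\,\mu(J_0))\in1+\A$. For $\ba\in\mathcal Y$ near $\ba_0$, the \emph{actions} are
\begin{equation}\label{I}
I=m_0^2J_0-\Log\frac{\tilde a^+}{\tilde a_0^+}-\Log\frac{\tilde a^-}{\tilde a_0^-}\in\A,\qquad
p_j^\pm=a^\pm(\pm ij),\quad 1\le j\le n^\pm .
\end{equation}
We list the $p_j^\pm$ as $p_1,\dots,p_n$. Note that
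\begin{equation}\label{dI}
\delta I=-\frac{\delta a^+}{\tilde a^+}-\frac{\delta a^-}{\tilde a^-} .
\end{equation}
Where $|J_0|\le\frac14$ we have $I=-\Log(1-J)=Je^{2\mu(J)}$. On the compact set where $|J_0|\ge\frac18$, the ratio $I/J$ is close to $m_0^2$. By W2 there is therefore an invertible $m=m(\ba)\in1+\A$, holomorphic in $\ba$ and close to $m_0$, such that
\begin{equation}\label{m}
I=m^2J .
\end{equation}

\begin{lemma}\label{base}
The map $\ba\mapsto(I,p)$ is biholomorphic from a neighbourhood $\mathcal B$ of $\ba_0$ onto an open subset of $\A\times\C^n$. For $\ba\in\mathcal B$ and $\xi^\pm\in\A$ there is a unique pair $(g,\theta)=\K_\ba(\xi^+,\xi^-)\in\A\times\C^n$ such that
\begin{equation}\label{K}
\sum_\pm\int\xi^\pm\delta a^\pm d\lambda=\int g\,\delta I\,d\lambda+\pi i\sum_{j=1}^n\theta_j\,\delta p_j
\end{equation}
for all $\delta a^\pm\in\A_\pm$. The operator $\K_\ba$ is bounded, surjective and holomorphic in $\ba$, and its kernel is $\A_+\times\A_-$.
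\end{lemma}

\begin{proof}
Any values of $\delta p$ can be produced by rational functions $\delta a^\pm\in\A_\pm$. The condition $\delta p=0$ means $\delta a^\pm=B^\pm y^\pm$, where $y^\pm\in\A_\pm$ and $B^\pm=\prod_{j\le n^\pm}(\lambda\mp ij)/(\lambda\pm ij)$. By W1, $B^\pm/\tilde a^\pm=e^{\ell^\pm}$ with $\ell^\pm\in\A$. Then \eqref{dI} reads
\[
-\delta I=e^{P_-\ell^++P_+\ell^-}\big(e^{P_+(\ell^+-\ell^-)}y^++e^{P_-(\ell^--\ell^+)}y^-\big).
\]
This is uniquely solvable for $y^\pm$, by projection. So the differential of $(I,p)$ is invertible, and the first claim follows.

The inverse of the differential is composed of multiplications by elements of $\W$, the projections $P_\pm$, and linear maps $\C^n\to\A$. Each of these has a bounded transpose for the pairing $\int h_1h_2\,d\lambda$, and each is holomorphic in $\ba$. Transposing gives $\K_\ba$. Uniqueness and the description of the kernel follow from the properties of the pairing. Finally, by \eqref{dI} and Cauchy's formula for $\delta p_j$, every expression on the right of \eqref{K} has the form on the left. So $\K_\ba$ is surjective.
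\end{proof}

We take $\mathcal B$ so small that $\tilde a^\pm$ has no real zeros, and $|a^+a^-|<\frac12$ on $E$, for all $\ba\in\mathcal B$. All real zeros of $a^\pm$ then lie in the interior of $E$.

\subsection{The angles}\label{ang}

Let $\mathcal U=\{q\in\M:\ba(q)\in\mathcal B\}$. This open set contains every potential with the same $a^\pm$ as $q_0$. Near any point of $\mathcal U$ choose a branch $\kappa$, continuous in $\lambda\in E$ and in $q$, of the function defined by
\[
b^\pm=\sqrt J\,e^{\pm\kappa}\qquad\text{on }E,
\]
where the root is the principal one. By Lemma~\ref{exist} there are norming functions on a neighbourhood $U$ of this point such that
\begin{equation}\label{adm}
\kappa^\pm=\kappa\quad\text{at the real zeros of }a^\pm .
\end{equation}
This holds throughout $U$ if $U$ is small, because at these zeros the difference is small and lies in $2\pi i\mathbb Z$. We call such a triple $(\kappa,\kappa^+,\kappa^-)$ \emph{admissible}. Put
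\begin{equation}\label{xi}
\xi^\pm=\frac1{a^\pm}\Big(\frac{c^\pm\kappa}{\tilde a^\pm}-\kappa^\pm\Big)
=\frac1{\tilde a^\pm}\Big(c^\pm\,\frac{\kappa-\kappa^\pm}{a^\pm}-\kappa^\pm\Big),
\end{equation}
where the terms containing $c^\pm$ are zero outside $E$. Near a real zero of $a^\pm$, \eqref{R} and \eqref{adm} give
\[
\pm(\kappa-\kappa^\pm)=\Log\big(1+a^\pm r^\pm e^{\mp\kappa^\pm}\big)-\tfrac12\Log(1-a^+a^-).
\]
Divided by $a^\pm$, this is still a holomorphic function of $a^+,a^-,r^\pm,\kappa^\pm$. By W2, $\xi^\pm$ are holomorphic maps $U\to\A$. We now define
\begin{equation}\label{z}
(g,\theta)=\K_\ba(\xi^+,\xi^-),\qquad \zeta^\pm=m\,b^\pm,\qquad z^\pm=e^{\mp g}\zeta^\pm .
\end{equation}

\begin{theorem}\label{main}
Let $q_0\in\M$ be arbitrary. Near every point of $\mathcal U$, the map $\Phi=(z^+,z^-,p,\theta)$ is biholomorphic onto an open subset of $\A^2\times\C^{2n}$. These charts have the following properties.
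\begin{enumerate}
\item[(a)] They are canonical:
\begin{equation}\label{can}
\Omega=\frac1{\pi i}\int\delta z^+\wedge\delta z^-\,d\lambda+\sum_{j=1}^n\delta p_j\wedge\delta\theta_j .
\end{equation}
\item[(b)] $z^+z^-=I$. Thus $(a^+,a^-)$ and $(z^+z^-,p)$ are biholomorphic functions of each other.
\item[(c)] Near a common point, two charts differ by a translation $z^\pm\mapsto e^{\mp g_0}z^\pm$, $\theta\mapsto\theta+\theta_0$, where $g_0\in\A$ and $\theta_0\in\C^n$ are holomorphic functions of the actions $(I,p)$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
1. \emph{Properties (a) and (b).} Property (b) follows from \eqref{m} and Lemma~\ref{base}. For (a) we first show that, for almost every $\lambda$,
\begin{equation}\label{key}
\varpi=\delta\zeta^+\wedge\delta\zeta^-+\sum_\pm\delta a^\pm\wedge\delta\xi^\pm .
\end{equation}
For fixed $\lambda\notin E$, both $I$ and $m$ are functions of $J$, and $dI/dJ=1/(a^+a^-)$. Hence
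\[
\delta\zeta^+\wedge\delta\zeta^-=\frac{d(m^2J)}{dJ}\,\delta b^+\wedge\delta b^-=\omega .
\]
Also $\xi^\pm=-\kappa^\pm/a^\pm$ there, so \eqref{key} holds outside $E$. For $\lambda\in E$ we have
\[
\omega=\sum_\pm\frac{\delta a^\pm}{a^\pm}\wedge\delta\kappa,\qquad
\delta\zeta^+\wedge\delta\zeta^-=-\delta I\wedge\delta\kappa=\sum_\pm\frac{\delta a^\pm}{\tilde a^\pm}\wedge\delta\kappa,
\]
while \eqref{xi} gives
\[
\delta a^\pm\wedge\delta\xi^\pm=\Big(\frac{\delta a^\pm}{a^\pm}-\frac{\delta a^\pm}{\tilde a^\pm}\Big)\wedge\delta\kappa-\frac{\delta a^\pm\wedge\delta\kappa^\pm}{a^\pm}.
\]
This proves \eqref{key}. The exterior derivative of \eqref{K} is
\[
\sum_\pm\int\delta a^\pm\wedge\delta\xi^\pm d\lambda=\int\delta I\wedge\delta g\,d\lambda+\pi i\sum_j\delta p_j\wedge\delta\theta_j .
\]
Since $\delta z^+\wedge\delta z^-=\delta\zeta^+\wedge\delta\zeta^-+\delta I\wedge\delta g$, Theorem~\ref{form} yields \eqref{can}. As $\Omega$ is nondegenerate, $d\Phi$ is injective.

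2. \emph{The range of $d\Phi$ contains all vectors $(-hz^+,hz^-,0,\dot\theta)$ with $h\in\A$, $\dot\theta\in\C^n$.} Choose $v^\pm\in\A$ with $\K_\ba(v^+,v^-)=(h,\dot\theta)$. Put
\[
k=P_-(a^+v^+)+P_+(a^-v^-),\qquad \dot a^\pm=0,\qquad \dot b^\pm=\pm kb^\pm,\qquad \dot\kappa^\pm=k-a^\pm v^\pm .
\]
Then $\dot\kappa^\pm\in\A_\pm$, and \eqref{c1}, \eqref{c2} hold. For the variation given by Lemma~\ref{attain} we have $\delta\kappa=k$ on $E$. By \eqref{xi},
\[
\delta\xi^\pm\in v^\pm-k/\tilde a^\pm+\A_\pm .
\]
By \eqref{dI}, $\K_\ba(-k/\tilde a^+,-k/\tilde a^-)=(k,0)$. Hence $\delta g=h+k$, $\delta\theta=\dot\theta$ and $\delta z^\pm=\pm(k-\delta g)z^\pm=\mp hz^\pm$.

3. \emph{$d\Phi$ is surjective.} Let $\dot z^\pm\in\A$ and $\dot p\in\C^n$ be given. Put $\dot I=z^-\dot z^++z^+\dot z^-$. Let $\dot a^\pm$ and $\dot m$ be the variations of $a^\pm$ and $m$ that correspond to $(\dot I,\dot p)$ under Lemma~\ref{base}. Define $\dot b_*^\pm\in\A$ by
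\[
\dot z^\pm=e^{\mp g}(\dot m\,b^\pm+m\,\dot b_*^\pm).
\]
Then $\dot I=2m\dot mJ+m^2(b^-\dot b_*^++b^+\dot b_*^-)$. Comparison with the linearization of $I=m^2(1-a^+a^-)$ shows that $\dot a^\pm$, $\dot b_*^\pm$ satisfy \eqref{c1}. Now put
\begin{gather*}
y^\pm=\dot b_*^\pm-r^\pm\dot a^\pm,\qquad k=P_+(b^+y^-)-P_-(b^-y^+),\\
\dot b^\pm=\dot b_*^\pm\pm kb^\pm,\qquad \dot\kappa^\pm=k\pm b^\mp y^\pm .
\end{gather*}
Then $\dot\kappa^\pm\in\A_\pm$, and \eqref{c1} still holds. The left side of \eqref{c2} equals $a^+a^-y^\pm$. Lemma~\ref{attain} gives a variation with $\delta p=\dot p$ and $\delta z^\pm=\dot z^\pm\pm(k-\delta g)z^\pm$. Adding a vector from step 2 removes the last term and gives $\delta\theta$ any desired value. So $d\Phi$ is bijective, and the inverse function theorem applies.

4. \emph{Property (c).} Take two admissible triples near a point $q_*$. Fix one sign and omit it from $a$, $\tilde a$, $c$, $d$, $\xi$. On $E$ we have $\kappa_1-\kappa_2=2\pi il$, where the integer $l$ is constant on each component of $E$ and independent of $q$. Put $\nu=\kappa_1^\pm-\kappa_2^\pm$, so that $e^\nu=1+ad$ by \eqref{two}. Let $\nu_*$, $d_*$ be the values at $q_*$, and define
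\[
\tilde\nu(a)=\nu_*+\Log\big(e^{-\nu_*}(1+ad_*)\big).
\]
Near $q_*$ we have $\nu-\tilde\nu=\Log(1+a(d-d_*)e^{-\tilde\nu})\in a\A_\pm$. Hence, modulo $\A_\pm$,
\[
\xi_1-\xi_2=\frac1a\Big(\frac{2\pi il\,c}{\tilde a}-\tilde\nu(a)\Big).
\]
The right side depends only on $a$. Near a real zero of $a(q_*)$ it equals $-2\pi il/\tilde a-a^{-1}\Log(1+ad_*)$, by \eqref{adm}. So it is a holomorphic $\A$-valued function of $a$, by W2. Applying $\K_\ba$ gives (c).
\end{proof}

The differential $d\Phi$ is a generalized Fourier transform, defined and invertible at every potential. It takes the place of the expansion over the symplectic basis of \cite{GVY,GS}, and \eqref{can} is its Parseval identity.

\begin{remark}\label{old}
Suppose that $E=\emptyset$, so that $\xi^\pm=-\kappa^\pm/a^\pm$. List the zeros $\lambda_k^\pm$ with multiplicity, and put $s_j^\pm=\frac1j\sum_k(\lambda_k^\pm)^j$. Let $\sum_{j=1}^{N_\pm}\vartheta_j^\pm\lambda^{j-1}$ be the Hermite interpolation polynomial of $\kappa^\pm$ at these zeros. By residues, $\int\xi^\pm\delta a^\pm d\lambda=\pm2\pi i\sum_j\vartheta_j^\pm\delta s_j^\pm$. So \eqref{Om} and \eqref{key} give
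\[
\Omega=\frac1{\pi i}\int\delta\zeta^+\wedge\delta\zeta^-d\lambda+2\sum_\pm\pm\sum_{j=1}^{N_\pm}\delta s_j^\pm\wedge\delta\vartheta_j^\pm .
\]
Power sums and polynomials are used in a similar way for multisolitons in \cite{KT}. If the zeros are simple and $b^\pm\neq0$, the formula becomes that of \cite{GS},
\[
\Omega=i\int\delta\eta\wedge\delta\kappa\,d\lambda+i\sum_{\pm,k}\delta\eta_k^\pm\wedge\delta\kappa_k^\pm,
\]
with $\eta=-\frac1\pi\ln(a^+a^-)$, $\kappa=\frac12\ln(b^+/b^-)$, $\eta_k^\pm=\mp2i\lambda_k^\pm$ and $\kappa_k^\pm=\pm\ln b_k^\pm$.
\end{remark}

\subsection{The time evolution}

\begin{theorem}\label{flow}
Let $q(t)$ be a $C^1$ curve of Schwartz potentials that solves the generic NLEE with polynomial dispersion law $f$, and let $q(0)\in\mathcal U$. Then $\ba$, $I$ and $p$ are constant. There are $\gamma\in\A$ and $\varsigma\in\C^n$, depending only on $f$ and the actions, such that in every chart
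\begin{equation}\label{lin}
\partial_tz^\pm=\mp\big(2if(\lambda)+\gamma(\lambda)\big)z^\pm,\qquad \partial_t\theta=\varsigma .
\end{equation}
Any chart at $q(0)$ can be continued along the trajectory, and \eqref{lin} then holds for the whole life span of the solution.
\end{theorem}

\begin{proof}
The Lax representation gives $\phi_t=iV\phi-if\phi\sigma_3$, and the same equation for $\psi$. Put $F=-2if$. Then $a^\pm_t=0$ and $b_t^\pm=\pm Fb^\pm$, so $\kappa_t=F$ on $E$. Differentiating \eqref{norm} in $t$ gives
\[
e^{\pm\kappa^\pm}(\kappa_t^\pm-F)\psi^\pm=a^\pm\big((iV\mp if)w^\pm-w_t^\pm\big).
\]
Let $N$ exceed the degree of $V$ in $\lambda$. Taking the determinant with $w^\pm$, we get $\kappa_t^\pm-F\in a^\pm(\lambda\pm i)^N\A_\pm$. The functions $(\lambda\pm i)^{-N}$ and $a^\pm$ have no common zero, even at infinity. By W1,
\begin{equation}\label{bez}
1=\alpha_1^\pm(\lambda\pm i)^{-N}+\alpha_2^\pm a^\pm,\qquad \alpha_1^\pm,\alpha_2^\pm\in\W_\pm .
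\end{equation}
Put $F^\pm=\alpha_1^\pm(\lambda\pm i)^{-N}F\in\A_\pm$, so that $F-F^\pm=\alpha_2^\pm a^\pm F$. Let $y^\pm=(\kappa_t^\pm-F^\pm)/a^\pm$. Both $a^\pm y^\pm$ and $(\lambda\pm i)^{-N}y^\pm$ lie in $\A_\pm$, so $y^\pm\in\A_\pm$ by \eqref{bez}. Now \eqref{xi} gives
\[
\xi_t^\pm=\frac{c^\pm\alpha_2^\pm F-F^\pm}{\tilde a^\pm}-y^\pm .
\]
The fraction lies in $\A$, because $c^\pm$ has compact support. It depends only on $f$ and $\ba$. So the same is true of $(\gamma,\varsigma):=(g_t,\theta_t)=\K_\ba(\xi_t^+,\xi_t^-)$, and \eqref{lin} follows from \eqref{z}.

To continue a chart, cover a compact time interval by finitely many charts. Compose each with the translation from Theorem~\ref{main}(c) that matches it to the preceding one. This translation is defined near the constant value of $(I,p)$, hence along the whole piece of the trajectory, and it does not change \eqref{lin}.
\end{proof}

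The Hamiltonians of the hierarchy are coefficients of the large-$\lambda$ expansion of $\ln a^+$. By Theorem~\ref{main}(b) they depend only on the actions.

\subsection{Independence and completeness of the integrals}

\begin{corollary}\label{cor}
Let $q\in\M$, and let $D$ be the set of common real zeros of $b^+$ and $b^-$.
\begin{enumerate}
\item[(i)] The differential $d\ba$ has dense range if and only if $D=\emptyset$.
\item[(ii)] The kernel of $d\ba$ is Lagrangian, that is, equal to its skew-orthogonal complement, if and only if $D$ contains no interval.
\item[(iii)] No chart with property (b) of Theorem~\ref{main} covers all of $\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The functions $z^\pm$ and $b^\pm$ differ by invertible factors. In the coordinates $(I,p)$ the range of $d\ba$ is $(z^+\A+z^-\A)\times\C^n$. If $D=\emptyset$, this ideal contains all compactly supported elements of $\A$, which are dense. Otherwise all its elements vanish on $D$. This proves (i).

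The kernel is given by $\dot p=0$ and $z^-\dot z^++z^+\dot z^-=0$. It contains the vectors of step 2 in the proof of Theorem~\ref{main}. By \eqref{can}, any vector skew-orthogonal to these lies in the kernel. If $D$ contains no interval, the $z$-components of two kernel vectors are proportional at a dense set of $\lambda$, so the kernel is isotropic. If $D$ contains an interval, all $\dot z^\pm$ supported there give kernel vectors, and the kernel is not isotropic. This proves (ii).

In a chart with property (b) and $n$ discrete pairs, the rank of $d\ba$ at any point is $n$ or infinite. At $q=0$ the rank is $0$. At the reflectionless potential $q_\pm=\operatorname{sech}x$ it is $N_++N_-=2$, by Theorem~\ref{main}. This proves (iii).
\end{proof}

At a spectral singularity $b^+b^-=1$. So neither spectral singularities nor multiple eigenvalues make the integrals of motion dependent.

\section{Nonlocal and local involutions}

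\subsection{The nonlocal involution}

Put $(\tau q)_\pm(x)=\epsilon q_\mp^*(-x)$. The fixed point set $\M_\tau$ of $\tau$ is the phase space of \eqref{nnls}. It is parametrized by $u=q_+\in L^1\cap L^2$, and $\Omega$ is real on it.

\begin{theorem}\label{real}
Let $q_0\in\M_\tau$ be arbitrary. The actions and charts of Theorems~\ref{main} and~\ref{flow} can be chosen so that, near every point of $\mathcal U\cap\M_\tau$, the subspace $\M_\tau$ is given by
\[
z^-(\lambda)=\epsilon\,\big(z^+(-\lambda)\big)^*,\qquad p,\theta\in\R^n .
\]
Thus $z=z^+\in\A$ and $p,\theta\in\R^n$ are real analytic coordinates on $\M_\tau$, in which
\[
\Omega=\frac{2\epsilon}\pi\operatorname{Im}\int_0^\infty\delta z(\lambda)\wedge\delta z^*(-\lambda)\,d\lambda+\sum_{j=1}^n\delta p_j\wedge\delta\theta_j .
\]
The actions are $\epsilon z(\lambda)z^*(-\lambda)$ and $p_j$. The Schwartz solutions of \eqref{nnls}, and of the higher nonlocal NLS equations, obey the linear equations \eqref{lin}.
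\end{theorem}

\begin{proof}
Let $\Sigma=\sigma_++\epsilon\sigma_-$. If $y(x,\lambda)$ solves \eqref{L} for $q$, then $\Sigma\,y^*(-x,-\lambda^*)$ solves it for $\tau q$. Therefore
\begin{equation}\label{sym}
\begin{gathered}
\phi(\tau q)=\Sigma\,\psi(q)^\#\,\hat\Sigma,\qquad \psi(\tau q)=\Sigma\,\phi(q)^\#\,\hat\Sigma,\\
a^\pm(\tau q)=a^\pm(q)^\#,\qquad b^\pm(\tau q)=\epsilon\,b^\mp(q)^\# .
\end{gathered}
\end{equation}
In Section~\ref{act} take $E=-E$, even cut-offs, $(s^\pm)^\#=s^\pm$ and a $\#$-invariant $\mathcal B$. For this, choose $s^\pm$ for $\lambda\ge0$, equal to a nonzero real constant near $0$ if $0\in E$, and reflect. Additional turns then come in pairs, and $n^\pm\ge0$ can still be arranged. With these choices
\[
I(\tau q)=I(q)^\#,\qquad m(\tau q)=m(q)^\#,\qquad p(\tau q)=p(q)^* .
\]

Take an admissible triple on a small $\tau$-invariant neighbourhood of a point of $\mathcal U\cap\M_\tau$, and put $l=(1-\epsilon)/2$. By \eqref{sym},
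\[
\check\kappa(q)=-\kappa(\tau q)^\#+\pi il,\qquad \check\kappa^\pm(q)=-\kappa^\pm(\tau q)^\#+\pi il\,(1-a^\pm)
\]
is another admissible triple. For it \eqref{xi} gives $\check\xi^\pm(q)=-\xi^\pm(\tau q)^\#+\pi il(1-1/\tilde a^\pm)$. The last term does not contribute to $\delta a^\pm\wedge\delta\check\xi^\pm$. Hence the average
\[
\xi_{\rm av}^\pm(q)=\tfrac12\big(\xi^\pm(q)-\xi^\pm(\tau q)^\#\big)
\]
also satisfies \eqref{key}. By step 4 in the proof of Theorem~\ref{main}, it differs from $\xi^\pm$, modulo $\A_\pm$, by a holomorphic function of $\ba$. Using $\xi_{\rm av}^\pm$ in \eqref{z} therefore changes $\Phi$ by a translation as in (c). The new chart has all the properties in Theorems~\ref{main} and~\ref{flow}.

Now $\xi_{\rm av}^\pm(\tau q)=-\xi_{\rm av}^\pm(q)^\#$. Take the complex conjugate of \eqref{K} at $\tau q$, and use $\int h^\#d\lambda=(\int h\,d\lambda)^*$. Uniqueness in Lemma~\ref{base} gives $g(\tau q)=-g(q)^\#$ and $\theta(\tau q)=\theta(q)^*$. Hence $z^\pm(\tau q)=\epsilon z^\mp(q)^\#$. Since $\Phi$ is injective, it identifies the fixed point sets of the two involutions. The formula for $\Omega$ is \eqref{can}, with the contributions of $\lambda$ and $-\lambda$ combined.
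\end{proof}

Solutions of the nonlocal complex mKdV equation, whose reduction also reverses $t$, are solutions of the generic NLEE with $f=-4\lambda^3$. Theorem~\ref{flow} applies to them directly.

\subsection{The local involution}

Let now $(\tau q)_\pm=\epsilon q_\mp^*$, and put $h^\flat(\lambda)=(h(\lambda^*))^*$. This involution exchanges $\A_+$ and $\A_-$. With $\Sigma=\sigma_+-\epsilon\sigma_-$ we have $\phi(\tau q)=\Sigma\phi(q)^\flat\hat\Sigma$, and likewise for $\psi$. So $a^\pm(\tau q)=a^\mp(q)^\flat$ and $b^\pm(\tau q)=\epsilon b^\mp(q)^\flat$.

Choose $s^-=(s^+)^*$, so that $n^+=n^-$. The preceding proof applies with $\#$ replaced by $\flat$ and the two half-planes exchanged. The average becomes $\frac12(\xi^\pm(q)-\xi^\mp(\tau q)^\flat)$. Label the $\theta_j^\pm$ in the same way as the $p_j^\pm$. We obtain the following.

\begin{corollary}
Near every potential $u\in L^1\cap L^2$ of the local NLS hierarchy, the charts can be chosen so that the phase space is given by $z^-=\epsilon(z^+)^*$, $p_j^-=(p_j^+)^*$ and $\theta_j^-=(\theta_j^+)^*$. The actions are $|z^+(\lambda)|^2$ and $p_j^+$, and Schwartz solutions obey \eqref{lin}.
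\end{corollary}

\section{Discussion and conclusions}

The generic AKNS hierarchy, the nonlocal NLS equation and the focusing NLS equation are completely integrable at every potential in $L^1\cap L^2$. Each isospectral set has a neighbourhood with one system of analytic actions. This neighbourhood is covered by canonical charts which differ only by action-dependent translations, and in which the motion is linear. Under condition C2, Remark~\ref{old} recovers the formula of \cite{GS}. The breakdown of that formula at spectral singularities and multiple eigenvalues comes from the choice of variables. By Corollary~\ref{cor}, the integrals become dependent only where $b^+$ and $b^-$ vanish together, and there the Cartesian variables $z^\pm$ remain regular.

Only finitely many discrete pairs $(p_j,\theta_j)$ are needed, even when there are infinitely many eigenvalues. The information carried by all the other eigenvalues passes into $z^\pm$. Their presence shows in the correction $\gamma(\lambda)$ to the dispersion law in \eqref{lin}.

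The charts are local in the angles, and by Corollary~\ref{cor}(iii) they cannot be merged into one global chart. We make no claim of global existence in time: solutions of \eqref{nnls} can blow up \cite{Gen}, and Theorem~\ref{flow} describes them for as long as they exist. We have treated only the canonical form $\Omega$. The extension to the higher symplectic forms $\Omega_{(m)}$ of \cite{GS} is not addressed here.

\end{document}
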